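# Spherically averaged Strichartz estimates without Bessel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guo's sharp spherically averaged Strichartz estimates for $e^{itD^a}$, $a>1$. We restrict the solution to a narrow cone in physical space. Inside the cone, the propagator from one sphere to another obeys a one-dimensional dispersive estimate, and the theorem follows by $TT^*$. The proof uses neither spherical harmonics nor Bessel functions. It is the same in all dimensions $d\ge2$, and it also covers the non-endpoint part of the critical line for $d=2$.

## 1. Introduction

Fix $d\ge 2$, $a>1$ and a radial function $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Let $P_0$ be the Fourier multiplier with symbol $\chi$, and put
$$D=\sqrt{-\Delta},\qquad U(t)=e^{itD^a}P_0,\qquad \sigma=d-\tfrac12 .$$
Write $x=r\omega$ with $\omega\in\mathbb S^{d-1}$, and let $\mathcal L^p_r=L^p((0,\infty),r^{d-1}dr)$. Implicit constants depend only on $d,a,\chi$ and the exponents.

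**Theorem.** *Suppose that*
$$2\le q,p\le\infty,\qquad \frac1q\le\sigma\Big(\frac12-\frac1p\Big),\qquad (q,p)\ne\Big(2,\frac{4d-2}{2d-3}\Big).\tag{1}$$
*Then*
$$\|U(t)f\|_{L^q_t\mathcal L^p_rL^2_\omega}\lesssim\|f\|_{L^2(\mathbb R^d)}.\tag{2}$$

### Previous results

For radial $f$, estimate (2) in the range (1) is due to Shao [13], Guo–Wang [9], Cho–Lee [3] and Ke [11]. The range is optimal, apart from the excluded endpoint.

For general $f$, Tao [16] used spherically averaged norms to recover the two-dimensional endpoint Strichartz estimate. Guo, Lee, Nakanishi and Wang [7] proved (2) in part of the range (1). Guo [5, Theorem 1.1] then proved it in the whole range (1) for $d\ge3$. For $d=2$ he proved it when $\frac1q<\sigma(\frac12-\frac1p)$ or $(q,p)=(\infty,2)$. Guo, Hani and Nakanishi [6] adapted the same method to other dispersion relations. I know of no other method that reaches the sharp range.

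Guo's proof expands $f$ in spherical harmonics and estimates operators with kernel $J_\nu(r\rho)$ uniformly in the order $\nu$. It requires uniform Bessel asymptotics near the turning point $r\rho=\nu$, a splitting into three regions, and a further dyadic decomposition in $r\rho-\nu$. For $d=2$ it also requires expansions to arbitrarily high order.

### What is new

We replace all of that analysis by one dispersive estimate between spherical caps, the Proposition in Section 4. No Strichartz estimate, local smoothing estimate or property of special functions is assumed.

The Theorem contains [5, Theorem 1.1] in full. It also includes the case $d=2$, $\frac1q=\frac32(\frac12-\frac1p)$, $2<q<\infty$. This case is excluded in the arXiv version of [5] and in its restatement in [12]. The introduction of [8] quotes the result of [5] without that exclusion, but I know of no earlier proof of this case. We make no claim about the endpoint excluded in (1).

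### The idea

The following observation is motivation only. For $a=2$ and without frequency cutoff, the propagator from the sphere of radius $s$ to the sphere of radius $r$ is a multiple of the operator with kernel $e^{iz\,\omega\cdot\omega'}$, where $z=rs/2t$. This phase degenerates exactly when $\omega\perp\omega'$, and the degeneracy produces the turning point of $J_\nu$. A small cap contains no orthogonal pair of directions. If we cut the sphere into finitely many small caps *before* applying $TT^*$, each cap interacts only with itself, so the degeneracy never appears.

The other ingredients are familiar. The proof of the Proposition is Hörmander's $L^2$ argument for oscillatory integral operators [10]. Similar arguments are used to restrict eigenfunctions and quasimodes to submanifolds [2, 15]. Section 5 uses the standard $TT^*$ method (see [4]). On the critical line it uses a gain between distant dyadic shells, as in [3, 5, 11].

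## 2. Standard tools

We use Young's inequality, the Riesz–Thorin theorem for mixed norms [1], and the following three facts.

**(A) Non-stationary phase.** Let $B\in C_c^\infty(\mathbb R^n)$, let $\Theta$ be real and smooth near $\operatorname{supp}B$, and let $\mu\ge0$. Suppose that on $\operatorname{supp}B$
$$|\nabla\Theta|\gtrsim\mu,\qquad|\partial^\alpha\Theta|\lesssim_\alpha\mu\quad(|\alpha|\ge1),\qquad|\partial^\alpha B|\lesssim_\alpha1\quad(|\alpha|\ge0).$$
Then integration by parts gives $|\int e^{i\Theta}B|\lesssim_N|\operatorname{supp}B|\,(1+\mu)^{-N}$ for every $N$.

**(B) Stationary phase with parameters** [14, §1.1]. Let $V,W\subset\mathbb R^d$ be open, let $\Phi\in C^\infty(V\times W)$ be real, and let $B\in C_c^\infty(V\times W)$. Suppose that for each $v\in V$ the function $\Phi(v,\cdot)$ has exactly one critical point $\xi(v)$, and that this point is nondegenerate. Then
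$$|t|^{d/2}e^{-it\Phi(v,\xi(v))}\int e^{it\Phi(v,\xi)}B(v,\xi)\,d\xi$$
and each of its $v$-derivatives are bounded uniformly in $v$ and $|t|\ge1$. We use this once, for one fixed phase and amplitude.

**(C) Schur's test on the sphere.** Let $u,w>0$. An operator on $L^2(\mathbb S^{d-1})$ whose kernel is bounded in modulus by $(u+w|\omega-\omega'|)^{-d}$ has norm
$$\lesssim\int_0^\infty(u+w\rho)^{-d}\rho^{d-2}\,d\rho\lesssim u^{-1}w^{-(d-1)}.$$

## 3. The kernel of the propagator

The operator $U(t)U(t')^*$ is convolution with $K_{t-t'}$, where
$$K_t(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|^a)}|\chi(\xi)|^2\,d\xi .$$
Clearly $|K_t|\lesssim1$. We recall the usual description of this kernel.

For $v\neq0$, the phase $v\cdot\xi+|\xi|^a$ has exactly one critical point, determined by $v=-a|\xi|^{a-2}\xi$. It is nondegenerate, and the critical value is $-\psi(v)$, where
$$\psi(v)=(a-1)\big(|v|/a\big)^{a/(a-1)}.$$
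Choose $\beta\in C_c^\infty$ equal to $1$ near $\{-a|\xi|^{a-2}\xi:\xi\in\operatorname{supp}\chi\}$ and supported in an annulus $\mathcal A=\{C_0^{-1}\le|v|\le C_0\}$. For $|t|\ge1$, applying (B) to $\beta(x/t)K_t(x)$ gives
$$K_t(x)=|t|^{-d/2}e^{-it\psi(x/t)}\,b_t(x/t)+E_t(x).\tag{3}$$
Here $b_t$ is supported in $\mathcal A$, $|\partial^\alpha b_t|\lesssim_\alpha1$ uniformly in $t$, and $E_t(x)=(1-\beta(x/t))K_t(x)$. For $|t|<1$ we omit the first term of (3) and set $E_t=K_t$. In both cases
$$|E_t(x)|\lesssim(1+|t|+|x|)^{-d}.\tag{4}$$
Indeed, this is trivial when $|t|+|x|$ is bounded. Otherwise, wherever $E_t(x)\neq0$ we have $\big|x+ta|\xi|^{a-2}\xi\big|\gtrsim|t|+|x|$ on $\operatorname{supp}\chi$, so (A) applies.

We also need the convexity of $\psi$. There are constants $0<c_1\le C_1$ such that, for all $v_1,v_2\in\mathcal A$,
$$\begin{aligned}(\nabla\psi(v_1)-\nabla\psi(v_2))\cdot(v_1-v_2)&\ge c_1|v_1-v_2|^2,\\ |\nabla\psi(v_1)-\nabla\psi(v_2)|&\le C_1|v_1-v_2|.\end{aligned}\tag{5}$$
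The second bound holds because $\psi$ is smooth near the compact set $\mathcal A$, so all its derivatives are Lipschitz on $\mathcal A$.

For the first bound, write $v_i=\rho_ie_i$ with $\rho_i=|v_i|$. Then $\nabla\psi(v_i)=G(\rho_i)e_i$, where $G(\rho)=(\rho/a)^{1/(a-1)}$. The left side equals
$$(G(\rho_1)-G(\rho_2))(\rho_1-\rho_2)+\big(G(\rho_1)\rho_2+G(\rho_2)\rho_1\big)(1-e_1\cdot e_2),$$
while $|v_1-v_2|^2=(\rho_1-\rho_2)^2+2\rho_1\rho_2(1-e_1\cdot e_2)$. Since $a>1$, both $G$ and $G'$ have positive lower bounds on $[C_0^{-1},C_0]$. Comparing the two expressions term by term proves (5).

## 4. A dispersive estimate between caps

Put $\varepsilon=c_1/(16C_1)$. For $y\in\mathbb R^{d-1}$ with $|y|\le2\varepsilon$, let
$$\gamma(y)=\sqrt{1-|y|^2},\qquad\omega(y)=(y,\gamma(y)).$$
Note that $|\nabla\gamma|\le4\varepsilon$. Let $\Omega$ be the cap $\{\omega(y):|y|<\varepsilon\}$. For $t\in\mathbb R$ and $r,s>0$, define an operator on $L^2(\Omega)$ by
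$$A(t,r,s)g(\omega)=\int_\Omega K_t(r\omega-s\omega')\,g(\omega')\,d\omega' .$$

**Proposition.** *For all $t\in\mathbb R$ and $r,s>0$,*
$$\|A(t,r,s)\|_{L^2(\Omega)\to L^2(\Omega)}\lesssim(rs)^{-\frac{d-1}2}\big(1+|t|+|r-s|\big)^{-\frac12}.$$

*Proof.* Put $\Lambda=1+|t|+|r-s|$. Since $|r\omega-s\omega'|^2=(r-s)^2+rs|\omega-\omega'|^2$, the bound (4) gives
$$|E_t(r\omega-s\omega')|\lesssim\big(\Lambda+\sqrt{rs}\,|\omega-\omega'|\big)^{-d}.$$
By (C), the contribution of $E_t$ has norm $\lesssim\Lambda^{-1}(rs)^{-(d-1)/2}$.

The first term of (3) contributes only if $|t|\ge1$ and $|r-s|\le C_0|t|$. In that case $|t|\sim\Lambda$. Let $M$ be the operator on $L^2(\Omega)$ with kernel $e^{-it\psi(v)}b_t(v)$, where $v=(r\omega-s\omega')/t$. It remains to prove that
$$\|M\|^2\lesssim\big(|t|/(rs)\big)^{d-1}.\tag{6}$$

Fix a nonnegative $\zeta\in C_c^\infty(\{|y|<2\varepsilon\})$ with $\zeta=1$ for $|y|\le\varepsilon$. Then
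$$\|Mg\|_{L^2(\Omega)}^2\lesssim\int|Mg(\omega(y))|^2\zeta(y)\,dy=\iint_{\Omega\times\Omega}L(\omega_1,\omega_2)\,g(\omega_1)\overline{g(\omega_2)}\,d\omega_1d\omega_2,$$
where $L(\omega_1,\omega_2)=\int e^{-i\Theta(y)}B(y)\,dy$ and
$$v_i=\frac{r\omega(y)-s\omega_i}{t},\qquad\Theta=t\big(\psi(v_1)-\psi(v_2)\big),\qquad B=b_t(v_1)\overline{b_t(v_2)}\,\zeta .$$
On $\operatorname{supp}B$ we have $v_1,v_2\in\mathcal A$. The difference
$$h=v_1-v_2=s(\omega_2-\omega_1)/t$$
does not depend on $y$. We now verify the hypotheses of (A).

*Lower bound for the gradient.* Let $w=\nabla\psi(v_1)-\nabla\psi(v_2)$, and write $w=(w',w_d)$ and $h=(h',h_d)$. Since $h$ is a multiple of a chord of $\Omega$, we have $|h_d|\le4\varepsilon|h|$. By (5), $|w|\le C_1|h|$ and
$$c_1|h|^2\le w\cdot h\le|w'||h|+4\varepsilon C_1|h|^2 .$$
Since $\nabla\Theta=r(w'+w_d\nabla\gamma)$, it follows that
$$|\nabla\Theta|\ge r(c_1-8\varepsilon C_1)|h|=\tfrac12c_1r|h|.$$

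*Upper bounds.* Put $m=1+r/|t|$. For $|\alpha|\ge1$ we have $\partial_y^\alpha v_1=\partial_y^\alpha v_2=O(r/|t|)$. Every derivative of $\psi$ is Lipschitz on $\mathcal A$, so the chain rule gives
$$|\partial^\alpha\Theta|\lesssim_\alpha|t||h|\sum_{l=1}^{|\alpha|}(r/|t|)^l\lesssim_\alpha r|h|\,m^{|\alpha|-1}\qquad(|\alpha|\ge1).$$
Likewise $|\partial^\alpha B|\lesssim_\alpha m^{|\alpha|}$ for all $\alpha$. Finally, $|v_1(y)-v_1(\tilde y)|\ge(r/|t|)|y-\tilde y|$. Hence $\operatorname{supp}B$ has diameter $\lesssim\min(1,|t|/r)\lesssim1/m$.

In the variable $my$, fact (A) therefore applies with $\mu=r|h|/m$ and $N=d$. It gives
$$|L(\omega_1,\omega_2)|\lesssim m^{1-d}\Big(1+\frac{r|h|}m\Big)^{-d}=m\Big(m+\frac{rs}{|t|}|\omega_1-\omega_2|\Big)^{-d}.$$
Now (C) gives (6). ∎

## 5. Proof of the Theorem

The case $(q,p)=(\infty,2)$ is Plancherel's theorem, so assume $p>2$.

Finitely many rotations of $\Omega$ cover the sphere, and $U(t)$ commutes with rotations. It therefore suffices to bound $U(t)f$ on the cone $\Gamma=\{r\omega:r>0,\ \omega\in\Omega\}$ in the norm of $L^q_tX^p$, where
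$$X^p=\mathcal L^p_rL^2_\omega(\Omega).$$
Note that $X^2=L^2(\Gamma)$. In duality arguments we test against bounded, compactly supported functions on $\mathbb R\times\Gamma$. These determine all the norms involved, including those with infinite exponents.

Let $\mathbf 1_0$ be the indicator function of $\Gamma\cap\{|x|<1\}$. For $j\ge1$, let $\mathbf 1_j$ be that of $\Gamma\cap\{2^{j-1}\le|x|<2^j\}$. Define
$$T_jf(t)=\mathbf 1_jU(t)f,\qquad S_{jk}(t)F=\mathbf 1_j\big(K_t*(\mathbf 1_kF)\big).$$
Then
$$T_jT_k^*F(t)=\int S_{jk}(t-t')F(t')\,dt'.$$
By polar coordinates and Minkowski's inequality, $\|S_{jk}(t)\|_{X^1\to X^\infty}$ is at most the supremum of $\|A(t,r,s)\|$ over the radii $r$ of the $j$-th shell and $s$ of the $k$-th shell.

### Step 1. One shell

We claim that
$$\|S_{jj}(t)\|_{X^1\to X^\infty}\lesssim n_j(t):=2^{-j(d-1)}(1+|t|)^{-1/2}(1+2^{-j}|t|)^{-\sigma}.$$
For $|t|\le2^{j+1}C_0$, this follows from the Proposition if $j\ge1$, and from $|K_t|\lesssim1$ if $j=0$. For larger $|t|$, any two points $x,x'$ of the shell satisfy $(x-x')/t\notin\mathcal A$. Then (3) and (4) give $|K_t(x-x')|\lesssim|t|^{-d}\lesssim n_j(t)$, which proves the claim.

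By Plancherel's theorem, $\|S_{jj}(t)\|_{X^2\to X^2}\lesssim1$. Interpolation gives $\|S_{jj}(t)\|_{X^{p'}\to X^p}\lesssim n_j(t)^\theta$, where $\theta=1-2/p$. Young's inequality in $t$ now yields, for all $2\le q\le\infty$ and $2<p\le\infty$,
$$\|T_j\|^2_{L^2\to L^qX^p}=\|T_jT_j^*\|_{L^{q'}X^{p'}\to L^qX^p}\lesssim\|n_j^\theta\|_{L^{q/2}(\mathbb R)}.\tag{7}$$

### Step 2. Below the critical line

Suppose that $\frac1q<\sigma(\frac12-\frac1p)$, that is, $2/q<\sigma\theta$. Choose $0<\delta<1$ with $2/q<(\sigma-\delta)\theta$. We have
$$n_j(t)\le(1+|t|)^{-1/2}(2^j+|t|)^{-(d-1)}\le2^{-j\delta}(1+|t|)^{-(\sigma-\delta)} .$$
By (7), $\|T_j\|_{L^2\to L^qX^p}\lesssim2^{-j\delta\theta/2}$. Summing over $j$ proves (2).

### Step 3. On the critical line

Define
$$\kappa(q,p)=\frac1q-\sigma\Big(\frac12-\frac1p\Big),$$
an affine function of $(1/q,1/p)$. We first record two bounds in terms of $\kappa$.

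We have $n_j(t)\le2^{-j\sigma}n(2^{-j}t)$, where $n(\tau)=|\tau|^{-1/2}(1+|\tau|)^{-\sigma}$. The function $n^\theta$ lies in $L^{q/2}$ when $\theta/2<2/q<d\theta$. So (7) and scaling give, for $q\ge2$ and $p>2$,
$$\|T_j\|_{L^2\to L^qX^p}\lesssim2^{j\kappa(q,p)}\qquad\text{if}\quad\frac12\Big(\frac12-\frac1p\Big)<\frac1q<d\Big(\frac12-\frac1p\Big).\tag{8}$$

Next let $j,k\ge1$ with $|j-k|\ge2$. Radii in these two shells satisfy $|r-s|\gtrsim2^{\max(j,k)}$. Since $\kappa(\infty,\infty)=-\sigma/2$, the Proposition gives
$$\|T_jT_k^*\|_{L^1X^1\to L^\infty X^\infty}\lesssim2^{-\frac{d-1}2(j+k)}\,2^{-\frac12\max(j,k)}=2^{(j+k)\kappa(\infty,\infty)}\,2^{-|j-k|/4}.\tag{9}$$

The remaining case of the Theorem is $\kappa(q,p)=0$ with $2<q<\infty$. Then $2<p<\infty$, and $(q,p)$ satisfies the strict inequalities in (8) because $\frac12<\sigma<d$. Choose $\lambda<1$ so close to $1$ that $(q_1,p_1)=(\lambda q,\lambda p)$ still satisfies them and $q_1,p_1>2$. By (8),
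$$\|T_jT_k^*\|_{L^{q_1'}X^{p_1'}\to L^{q_1}X^{p_1}}\lesssim2^{(j+k)\kappa(q_1,p_1)}.$$
Interpolate this bound with (9), using weights $\lambda$ and $1-\lambda$. Since
$$\lambda\kappa(q_1,p_1)+(1-\lambda)\kappa(\infty,\infty)=\kappa(q,p)=0,$$
we obtain
$$\|T_jT_k^*\|_{L^{q'}X^{p'}\to L^qX^p}\lesssim2^{-(1-\lambda)|j-k|/4}\qquad(j,k\ge1).\tag{10}$$
For $|j-k|\le1$, this follows directly from (8).

Write $F_j=\mathbf 1_jF$. By (10) and Young's inequality for sequences,
$$\Big\|\sum_{j\ge1}T_j^*F\Big\|_{L^2}^2=\sum_{j,k\ge1}\langle T_jT_k^*F_k,F_j\rangle\lesssim\sum_{j\ge1}\|F_j\|^2_{L^{q'}X^{p'}}\le\|F\|^2_{L^{q'}X^{p'}}.$$
The last inequality uses Minkowski's inequality (as $q'\le2$), the inclusion $\ell^{p'}\subset\ell^2$, and the disjointness of the shells. By duality, $\sum_{j\ge1}T_j$ is bounded from $L^2$ to $L^qX^p$. So is $T_0$, by (8). This proves (2) on the critical line and completes the proof. ∎
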